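\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\keywords{Fractional semi-linear wave equations, supercritical defocusing
nonlinearity, global strong solutions, finite time blow-up}

\begin{document}

\title[Defocusing super-diffusive equations]{Global regularity and blow-up for
defocusing super-diffusive equations in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large radial solutions of
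\[
\mathbb D_t^\alpha u-\Delta u+\nabla F(u)=0\quad\text{in }\R^3,\qquad 1<\alpha<2,
\]
where $\mathbb D_t^\alpha$ is the Caputo derivative and $F$ is convex. For the
nonlinearity $|u|^{p-1}u$ we prove that they are global whenever
$(2-\alpha)(p-1)^2>4(p-5)$. This covers every power if $\alpha<7/4$, and every
sufficiently large power for each $\alpha<2$. Exponential nonlinearities are
globally regular for every $\alpha<2$. The intermediate powers behave
differently: for each $p>5$ and each $\alpha$ close enough to $2$ we construct a
system with a convex potential of degree $p+1$ that blows up from smooth,
compactly supported radial data. Hence, for convex gradient systems, radial
global regularity holds for all orders exactly when the growth of the
nonlinearity is at most quintic or faster than every power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the global existence of large solutions to the
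semi-linear super-diffusive problem
\begin{equation}\label{EQ}
\begin{cases}
\mathbb D_t^\alpha u-\Delta u+\nabla F(u)=0&\text{in }(0,T)\times\R^3,\\
u(0)=u_0,\quad\partial_tu(0)=u_1&\text{in }\R^3.
\end{cases}
\end{equation}
Here $1<\alpha<2$, and the Caputo derivative is given by
\[
\mathbb D_t^\alpha u=\partial_t^2\big(g_{2-\alpha}*(u-u_0-tu_1)\big),\qquad
g_\sigma(t)=t^{\sigma-1}/\Gamma(\sigma),
\]
where $*$ is convolution in time. For smooth $u$ this equals
$g_{2-\alpha}*\partial_t^2u$. The unknown takes values in $\R^m$ and the
potential $F$ is convex. The model case is the scalar defocusing nonlinearity
$|u|^{p-1}u$. For every $\alpha$, scaling makes $p=5$ critical for the energy.

Such equations describe waves in media with power-law memory \cite{Ma}. They lie
between the heat and the wave equation, but have neither the maximum principle of
the first nor the conserved energy of the second. Kian and Yamamoto \cite{KY}
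constructed integral solutions by means of Strichartz estimates. Alvarez, Gal,
Keyantuo and Warma \cite{AGKW} developed a local theory of weak and strong
solutions for a large class of self-adjoint operators, together with a
continuation alternative, and extended it in \cite{AGKW2}. Global solutions for
small data, and blow-up for source terms, are treated in \cite{DEP,ZL,CCA}. In
their final remarks, the authors of \cite{AGKW} leave open the problem of global
existence for \emph{arbitrary} data. For $0<\alpha\le1$ a global theory is
available in \cite{GW}.

The two endpoints suggest opposite answers. For $\alpha=1$ every defocusing power
is globally regular. For $\alpha=2$ this is true when $p\le5$ \cite{St,Gr}, while
for $p>5$ Tao \cite{Tao} constructed defocusing systems in $\R^3$ that blow up;
convexity of the potential is not part of his theorem. Blow-up for the pure power
wave equation has since been proved in higher dimensions \cite{SWZ,SWZ2,CIP}.

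We show that for $\alpha$ near $2$ both answers occur in dimension three, and
that the answer is not monotone in the exponent. Our contributions are the
following.

\begin{itemize}
\item For \emph{every} $\alpha\in(1,2)$, all radial solutions are global if the
nonlinearity grows fast enough. For $|u|^{p-1}u$ it suffices that
$p\ge1+4/(2-\alpha)$, and $\sinh u$ is always admissible. If $\alpha<7/4$, every
power is admissible. The data are of arbitrary size.
\item For \emph{every} $p>5$ and all $\alpha$ close to $2$, there is a system
with a convex potential of degree $p+1$ that blows up from smooth radial data,
without external forcing.
\end{itemize}

These are Theorems \ref{thm-global} and \ref{thm-blow}. Together they identify
the growth rates for which radial global regularity holds for all orders
(Corollary \ref{cor}). The first theorem applies to scalar equations and to
systems, and requires radial symmetry. The second needs a large number $m$ of
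components.

The first proof factors the radial operator using the Caputo derivative of order
$\alpha/2$, as in Fujita's one-dimensional theory \cite{Fu}. This gives a
fractional version of the classical identity for the incoming null energy (see,
e.g., \cite{Tao}). We test it against weights built from a stable density, and
the resulting estimate is stronger than the energy estimate. The second proof
starts from Tao's scheme, in which one chooses first the stress tensor, then the
field, and finally the potential. His idea of concentrating the stress tensor
near the light cone is used too. We add oscillations that make the potential
convex, and auxiliary components that allow us to pass to $\alpha<2$.

Section \ref{sec-frame} collects facts from fractional calculus, and Section
\ref{sec-lin} contains the linear estimates. The main results are stated in
Section \ref{sec-main} and illustrated in Section \ref{sec-ex}. They are proved
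in Sections \ref{sec-reg} and \ref{sec-sing}.

\section{Functional framework}\label{sec-frame}

Throughout, $\beta=\alpha/2$, $\eps=2-\alpha$, and
$Dy=\partial_t\big(g_{1-\beta}*(y-y(0))\big)$ is the Caputo derivative of order
$\beta$. If $y=y_0+g_\beta*\zeta$ with $\zeta\in L^1$, we write $Dy=\zeta$.

\subsection{The convexity inequality}

The following is well known; see, e.g., \cite{Za}.

\begin{lemma}\label{lem-convex}
Let $H$ be convex and $C^1$ on a closed convex set containing the range of $y$.
\begin{enumerate}
\item If $y\in C^1[0,T]$, then $DH(y)\le\nabla H(y)\cdot Dy$.
\item Let $y=y_0+g_\beta*\zeta\in C[0,T]$ with $\zeta\in L^1$. If
$0\le w\in C^1[0,T]$ and $w(0)=0$, then
\[
\int_0^T(Dw)(T-t)\,[H(y(t))-H(y_0)]\,dt\le\int_0^Tw(T-t)\,\nabla H(y(t))\cdot\zeta(t)\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $g_{1-\beta}'<0$ and
\[
Dy(t)=g_{1-\beta}(t)(y(t)-y(0))-\int_0^tg_{1-\beta}'(s)(y(t)-y(t-s))\,ds .
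\]
For smooth $y$, part (2) follows from (1) and $w*DH(y)=Dw*(H(y)-H(y_0))$. In
general, mollify $y-y_0$ and $\zeta$ with a kernel supported in $t>0$.
\end{proof}

\subsection{Properties of stable densities}

Let $h(t,r)\ge0$ be the one-sided stable density, defined by
$\int_0^\infty e^{-st}h(t,r)\,dt=e^{-rs^\beta}$. We have
\begin{equation}\label{h1}
h(t,r)=t^{-1}h(1,rt^{-\beta}),\qquad\int_0^\infty h\,dr=g_\beta(t),\qquad
\int_0^\infty rh\,dr=g_\alpha(t),
\end{equation}
and $h(1,\cdot)$ is an entire function vanishing at $0$. Put
$k_\beta=1/(1-\beta)=2/\eps$. By the Zolotarev--Kanter formula \cite{Zo,Ka},
there is a positive function $K$ on $(0,\pi)$ such that
\[
h(t,r)=\frac{\beta k_\beta}{\pi t}\int_0^\pi K(\varphi)Xe^{-K(\varphi)X}\,d\varphi,
\qquad X=(rt^{-\beta})^{k_\beta}.
\]
Consequently,
\begin{equation}\label{h2}
r\mapsto r^{-k_\beta}h(t,r)\quad\text{is nonincreasing.}
\end{equation}
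If $w\ge0$, $\kappa\ge0$ and $r^{-\kappa}w(r)$ is nonincreasing, integration over
$(0,r)$ gives
\begin{equation}\label{mono}
rw(r)\le(\kappa+1)\int_0^\infty w .
\end{equation}
In particular, $h(1,r)\le C\min(r,1/r)$.

The operators $\mathcal S_r\psi=h(\cdot,r)*\psi$ form the semigroup generated by
$-D$. Thus $\partial_r\mathcal S_r\psi=-D\mathcal S_r\psi$ for
$\psi\in C_c^\infty(0,\infty)$. Also, if $v$ vanishes at $t=0$ and at $r=0$ and
$(D+\partial_r)v=y$, the Laplace transform gives
\begin{equation}\label{transport}
v(\cdot,R)=\int_0^R\mathcal S_{R-r}\,y(\cdot,r)\,dr .
\end{equation}

\section{The linear problem}\label{sec-lin}

Let $P=\mathbb D_t^\alpha-\Delta$. The solution of $Pu=f$ with zero data is
$\G f=G*f$, where
\begin{equation}\label{G}
G(t)=\int_0^\infty h(t,r)\,\frac{\sin(r\sqrt{-\Delta})}{\sqrt{-\Delta}}\,dr .
\end{equation}
Indeed, the symbol of \eqref{G} is $(s^\alpha+|\xi|^2)^{-1}$. The kernel of
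$G(t)$ is $h(t,|x|)/(4\pi|x|)\ge0$. It has integral $g_\alpha(t)$ and is bounded
for $t=1$. The operator $D\G$ is given by \eqref{G} with $\cos(r\sqrt{-\Delta})$
under the integral. By \eqref{h1}, $\G$ maps $C([0,T];H^n)$ to
$C([0,T];H^{n+1})$, and $D\G$ maps $C([0,T];H^n)$ to itself.

Section \ref{sec-sing} requires estimates that are uniform as $\alpha\to2$. For
$T\le0$ and $\Lambda\ge2$ put
\[
\|f\|_{n,T}=\|f\|_{H^n((-\infty,T)\times\R^3)},\qquad
\tn f_n=\sup_{T\le0}e^{-\Lambda T}\|f\|_{n,T}.
\]
For radial functions we write $\rho=|x|^2$, so that
$\partial_\rho=(2r)^{-1}\partial_r$.

\begin{lemma}\label{lem-lin}
Let $3/2\le\alpha<2$ and let $f$ vanish for $t\le-50$. The following hold with
constants independent of $\alpha$, $T$ and $\Lambda$.
\begin{enumerate}
\item $\|\langle x\rangle^M\G f\|_{n+1,T}\le C\|\langle x\rangle^Mf\|_{n,T}$ for
every integer $M\ge0$.
\item $\tn{\G f}_{n+1}\le C\Lambda^{-1/2}\tn f_n$.
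\item If $f$ is radial, then $\|\partial_\rho f\|_{n,T}\le C\|f\|_{n+2,T}$ and
$\|\partial_\rho\G f\|_{n,T}\le C\eps^{-1/2}\|f\|_{n,T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\G$ is causal and commutes with derivatives. We may therefore
differentiate, truncate at $T$, and use Plancherel's theorem on a line
$\operatorname{Re}s=\mu$.

Let $\operatorname{Re}s=1$. Then $\pi-\alpha|\arg s|\ge c(\eps+|s|^{-1})$, and
$|s|^\eps\le1+\eps|s|$. Hence
\begin{equation}\label{symb}
|s^\alpha+|\xi|^2|\ge c(\eps+|s|^{-1})(|s|^\alpha+|\xi|^2)
\ge c\big(|s|+|\xi|^2/|s|\big)\ge c'(|s|+|\xi|).
\end{equation}
So every $\xi$-derivative of $(s^\alpha+|\xi|^2)^{-1}$ is also
$O((|s|+|\xi|)^{-1})$. This proves (1).

By scaling, \eqref{symb} gives
$|s|+|\xi|\le C\mu^{1-\alpha}|s^\alpha+|\xi|^2|$ on $\operatorname{Re}s=\mu\ge1$.
Take $\mu=\Lambda/2$. Then (2) follows from the bound
\[
\|e^{-\mu t}f\|_{L^2(t<T)}^2=e^{-2\mu T}\|f\|_{0,T}^2
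+2\mu\int_{-\infty}^Te^{-2\mu t}\|f\|_{0,t}^2\,dt\le2e^{2\mu T}\tn f_0^2 .
\]

For radial $y$, the identity $\nabla y=2x\,\partial_\rho y$ gives
\[
\widehat{\partial_\rho y}(\xi)=-\frac12\int_{|\xi|}^\infty\hat y(\xi')\,\xi'^2\,\frac{d\xi'}{\xi'} .
\]
Use the variable $\ell=\log(|\xi|/|s|^\beta)$ and multiply by the weight
$\langle\xi\rangle^n|\xi|^{3/2}$. The integral is then dominated by a convolution
with $e^{3\ell/2}1_{\ell<0}\in L^1\cap L^2$. This gives the first bound in (3).
For the second, \eqref{symb} and the triangle inequality show that
\[
|\xi|^2/|s^\alpha+|\xi|^2|\le C+C\min(\eps^{-1},|\ell|^{-1}).
\]
The last term has norm $C\eps^{-1/2}$ in $L^2(d\ell)$, and Young's inequality
finishes the proof.
\end{proof}

\section{The semi-linear problem}\label{sec-main}

Let $F\in C^2(\R^m)$ with $F(0)=0$ and $\nabla F(0)=0$, and let
$u_0,u_1\in H^3(\R^3)$.

\begin{definition}
A \emph{strong solution} of \eqref{EQ} on $[0,T]$ is a function
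$u\in C([0,T];H^2)$ such that
$u=u_0+tu_1+g_\alpha*(\Delta u-\nabla F(u))$.
\end{definition}

A strong solution is bounded, $\partial_tu$ and $\mathbb D_t^\alpha u$ belong to
$C([0,T];L^2)$, and \eqref{EQ} holds almost everywhere.

\begin{proposition}\label{prop-local}
There is a unique maximal strong solution, defined on $[0,T_{\max})$. It
satisfies $Du\in C([0,T_{\max});H^1)$, and it is radial if the data are. If
$T_{\max}<\infty$, then $\limsup_{t\to T_{\max}}\|u(t)\|_{L^\infty}=\infty$.
\end{proposition}

\begin{proof}
The problem is equivalent to
\begin{equation}\label{duhamel}
u=u_0+tu_1+\G(\Delta u_0+t\Delta u_1)-\G\nabla F(u).
\end{equation}
Cut off $\nabla F$ outside a ball. Picard iteration and Gronwall's inequality give
a unique solution in $C([0,\infty);L^2\cap C_0)$. It solves \eqref{duhamel} for
as long as it stays in the ball. Letting the radius grow gives the maximal
solution and the alternative. The mapping properties of $\G$ and $D\G$, applied
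twice, give the regularity.
\end{proof}

For $1<q\le p\le\infty$, let $\mathcal C(q,p)$ be the class of \emph{convex}
potentials $F$ as above that satisfy the following two conditions.
\begin{itemize}
\item[(\textbf{H1})] $y\cdot\nabla F(y)\ge(q+1)F(y)-C$ for all $y$. If
$q=\infty$, this is required for every finite $q$, with $C$ depending on $q$.
\item[(\textbf{H2})] $|\nabla F(y)|\le C(1+|y|^p)$ for all $y$. If $p=\infty$,
nothing is required.
\end{itemize}

\begin{theorem}\label{thm-global}
Let $1<\alpha<2$, $m\ge1$ and $F\in\mathcal C(q,p)$, where
\begin{equation}\label{cond}
(2-\alpha)(q-1)>4\,\frac{p-5}{p-1}.
\end{equation}
The right-hand side is read as $4$ if $p=\infty$. Then $T_{\max}=\infty$ for all
radial $u_0,u_1\in H^3(\R^3)$.
\end{theorem}

\begin{theorem}\label{thm-blow}
Let $5<p<\infty$ and $1<q<p$. There are $m\in\mathbb N$ and $\alpha_*<2$ with the
following property. For every $\alpha\in(\alpha_*,2)$ there exist
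$F\in\mathcal C(q,p)$ with
\[
F(y)\ge c|y|^{p+1}-C,\qquad|\nabla^2F(y)|\le C|y|^{p-1},
\]
and radial $u_0,u_1\in C_c^\infty(\R^3;\R^m)$, such that $T_{\max}<\infty$ and
\[
\|u(t)\|_{L^\infty}\asymp(T_{\max}-t)^{-\alpha/(p-1)}\qquad\text{as }t\to T_{\max}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $1<q<p\le\infty$ or $q=p=\infty$. The following are equivalent.
\begin{enumerate}
\item For every $\alpha\in(1,2)$, every $m$ and every $F\in\mathcal C(q,p)$, all
radial strong solutions are global.
\item Either $p\le5$ or $q=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (2) holds, then \eqref{cond} holds for every $\alpha$. Otherwise choose a
finite $p'\in(\max(q,5),p]$ and apply Theorem \ref{thm-blow} to the class
$\mathcal C(q,p')\subset\mathcal C(q,p)$.
\end{proof}

\section{Examples and concluding remarks}\label{sec-ex}

\subsection{The case of a pure power}

The potential $|y|^{p+1}/(p+1)$ belongs to $\mathcal C(p,p)$, and \eqref{cond}
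becomes $(2-\alpha)(p-1)^2>4(p-5)$. Theorem \ref{thm-global} gives the following.

\begin{theorem}
Let $p>1$. All radial strong solutions of
$\mathbb D_t^\alpha u-\Delta u+|u|^{p-1}u=0$ in $\R^3$ are global if
$\alpha<7/4$. For $7/4\le\alpha<2$ the same is true whenever
\[
p\notin[p_-(\alpha),p_+(\alpha)],\qquad
p_\pm(\alpha)=1+\frac{2\pm2\sqrt{4\alpha-7}}{2-\alpha}.
\]
\end{theorem}

We always have $5<p_-\le p_+<1+4/(2-\alpha)$. As $\alpha\to2$, $p_-\to5$ and
$p_+\to\infty$. By Theorem \ref{thm-blow}, both limits are forced on any result
that is stable under small changes of the indices and covers convex systems.

\subsection{The case of exponential growth}

The potentials $\cosh|y|-1$ and $e^{|y|^2}-1$ belong to
$\mathcal C(\infty,\infty)$. In particular, radial solutions of the fractional
sinh-Gordon equation $\mathbb D_t^\alpha u-\Delta u+\sinh u=0$ in $\R^3$ are
global for every $\alpha\in(1,2)$.

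\subsection{Final remarks}

We do not decide whether the \emph{scalar} pure power equation blows up for some
$p\in[p_-,p_+]$. Nor do we decide whether Theorem \ref{thm-global} holds without
symmetry. In Theorem \ref{thm-blow} the numbers $m$ and $\alpha_*$ are not
explicit, and $F$ is an $\alpha$-dependent small perturbation of a fixed
potential. We have worked in the whole space, and do not treat the general
operators of \cite{AGKW}.

\section{Proofs in the regular range}\label{sec-reg}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-global}}]
If $q=\infty$, replace it by a large finite number. Suppose that
$T_{\max}<\infty$. The constants below may depend on $T_{\max}$, $F$ and the
data, but not on $t<T_{\max}$. By \eqref{cond} we can choose $\theta$ such that
$2\theta k_\beta<q-1$, with $\theta=1$ if $p=\infty$, and
\begin{equation}\label{theta}
0<\theta<1,\qquad\theta>\frac{p-5}{p-1}\qquad\text{if }p<\infty .
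\end{equation}
Then choose $\nu\in(0,1)$ such that $\kappa=k_\beta+1-\nu$ satisfies
$2\theta\kappa\le q-1$.

\textbf{Step 1}. \emph{The null energy inequality.} Put $v=ru$, $v_j=ru_j$ and
\[
Y=(D+\partial_r)v=u+r(Du+\partial_ru),\qquad e=\tfrac12|Y|^2,\qquad\Phi=r^2F(u).
\]
We write $\|\cdot\|$ for the norm of $L^2((0,\infty),dr)$. By Proposition
\ref{prop-local}, $Y$ is continuous in time with values in $H^1(0,\infty)$, and
$Y(0)=v_0'$. Since
$Dv=g_\beta*(v_{rr}-r\nabla F(u)+g_{2-\alpha}v_1)$, we have
\[
(D-\partial_r)Y=-r\nabla F(u)+g_{2-\alpha}(t)v_1 .
\]
We take the scalar product with $Y$. Lemma \ref{lem-convex} gives
$Y\cdot DY\ge De$ and
\[
rY\cdot\nabla F(u)\ge ru\cdot\nabla F(u)+D\Phi+\partial_r\Phi-2\Phi/r .
\]
Since $F(y)=O(|y|^2)$ near $0$, the constant in (H1) may be replaced by
$C\min(1,|y|^2)$. Therefore
\begin{equation}\label{null}
(D-\partial_r)e+(D+\partial_r)\Phi+(q-1)\frac\Phi r\le
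\mathcal R:=g_{2-\alpha}|v_1||Y|+Cr\min(1,|u|^2),
\end{equation}
in the weak sense of Lemma \ref{lem-convex}(2), for almost every $r$.

\textbf{Step 2}. \emph{The weights.} Let $R>0$ and
$\phi(r)=R^{-1}(r/R)^{-\nu}1_{r<R}$. Let $0\le\psi\in C_c^\infty(0,\infty)$ have
integral $1$. For $\sigma\ge0$ define
\[
w_1(\sigma)=(g_\beta*\psi)(\sigma),\qquad
w_2(\sigma,r)=\int_0^r\phi(r')\,(\mathcal S_{r-r'}\psi)(\sigma)\,dr' .
\]
These functions are nonnegative, smooth in $\sigma$, and vanish at $\sigma=0$.
With $D$ acting on $\sigma$,
\[
Dw_1=\psi,\qquad(D+\partial_r)w_2=\psi\phi,\qquad
\int_0^\infty w_2\,dr=\frac{w_1}{1-\nu}.
\]
The substitution $r'=rs$ and \eqref{h2} show that $r^{-\kappa}w_2$ is
nonincreasing in $r$. With \eqref{mono}, this gives
\begin{equation}\label{w2}
r\partial_rw_2\le\kappa w_2,\qquad w_2\le Cw_1/r .
\end{equation}

For $\vartheta\in\{0,\theta\}$ and $\delta>0$ set
\[
w=(w_1+\delta)^{1-\vartheta}(w_2+\delta)^\vartheta-\delta\ge0 .
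\]
This is a concave function of $(w_1,w_2)$. Put
$\lambda=(w_2+\delta)/(w_1+\delta)$. Lemma \ref{lem-convex}(1) and the inequality
of arithmetic and geometric means give
\begin{equation}\label{wa}
(D+\partial_r)w\ge\psi\big[(1-\vartheta)\lambda^\vartheta
+\vartheta\lambda^{\vartheta-1}\phi\big]\ge\psi\phi^\vartheta .
\end{equation}
By \eqref{w2}, $2r\partial_rw\le2\vartheta\kappa(w+\delta)\le(q-1)(w+\delta)$.
Hence
\begin{equation}\label{wb}
(D-\partial_r)w+(q-1)\frac wr\ge-2\partial_rw+(q-1)\frac wr\ge-(q-1)\frac\delta r .
\end{equation}

\textbf{Step 3}. \emph{The weighted estimate.} Fix $t_0\in(0,T_{\max})$. Multiply
\eqref{null} by $w(t_0-t,r)$ and integrate over $(0,t_0)\times(0,\infty)$. When
we integrate by parts in $r$, the only boundary term is $we\ge0$ at $r=0$, on the
left-hand side. We use \eqref{wa} and \eqref{wb}, and let $\delta\to0$, noting
that $\Phi/r$ is integrable. With $w=w_1^{1-\vartheta}w_2^\vartheta$ we obtain
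\[
\int_0^{t_0}\!\!\int_0^\infty\psi(t_0-t)\phi^\vartheta e\,dr\,dt
\le\int_0^\infty(g_{1-\beta}*w)(t_0,r)E_0\,dr
+\int_0^{t_0}\!\!\int_0^\infty w(t_0-t,r)\mathcal R\,dr\,dt .
\]
Here $E_0=\frac12|v_0'|^2+r^2F(u_0)\in L^1\cap L^\infty$.

We have $g_{1-\beta}*w_1\le1$ and $\int g_{1-\beta}*w_2\,dr\le1/(1-\nu)$. By
H\"older's inequality, $g_{1-\beta}*w\le1+g_{1-\beta}*w_2$. So the first term on
the right is bounded.

For the second term, \eqref{w2} gives $w\le Cw_1r^{-\vartheta}$. Moreover
$r^{-\vartheta}v_1\in L^2$ by Hardy's inequality, and
$\int r^{1-\vartheta}\min(1,|u|^2)\,dr\le1+\|v\|^2$. Letting $\psi$ tend to the
Dirac mass at $0$, we find
\begin{equation}\label{key}
\int_0^\infty\phi^\vartheta|Y(t_0)|^2\,dr\le
C+C\Big(g_\beta*\big(g_{2-\alpha}\|Y\|+1+\|v\|^2\big)\Big)(t_0),
\end{equation}
with $C$ independent of $R$.

\textbf{Step 4}. \emph{A Morrey bound.} First take $\vartheta=0$, and let
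$M(t)=\sup_{s\le t}\|Y(s)\|^2$. Formula \eqref{transport}, applied to $v-v_0$,
and \eqref{h1} give $\|v\|\le C+g_\beta*\|Y\|$. Since
$g_\beta*g_{2-\alpha}=g_{2-\beta}$ is bounded, \eqref{key} yields
\[
M\le C+CM^{1/2}+Cg_\beta*M .
\]
By the singular Gronwall inequality, $M$ is bounded. Hence so is the right-hand
side of \eqref{key}. Now take $\vartheta=\theta$. Since $\phi\ge1/R$ on $(0,R)$,
\begin{equation}\label{morrey}
\int_0^R|Y(t,r)|^2\,dr\le CR^\theta\qquad(R>0,\ 0\le t<T_{\max}).
\end{equation}

\textbf{Step 5}. \emph{Boundedness.} By Section \ref{sec-frame},
$\|h(\sigma,\cdot)\|_{L^2(0,1)}\le C\min(\sigma^{\beta/2-1},\sigma^{-1-\beta})$,
which is integrable in $\sigma$. By scaling,
$\int_0^\infty\|h(\sigma,\cdot)\|_{L^2(0,R)}\,d\sigma=CR^{1/2}$. Thus
\eqref{transport} and \eqref{morrey} give
$|v(t,R)-v_0(R)|\le CR^{(1+\theta)/2}$, that is,
\[
|u(t,x)|\le C+C|x|^{-(1-\theta)/2}.
\]
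If $p=\infty$, then $\theta=1$ and $u$ is bounded.

If $p<\infty$, then (H2) gives $|\nabla F(u)|\le C(1+|x|^{-\mu})|u|$ with
$\mu=(p-1)(1-\theta)/2$. By \eqref{theta}, $\mu<2$. The kernel of $G(1)$ lies in
$L^1\cap L^\infty$, so scaling gives
$\|G(t)|x|^{-\mu}\|_{L^\infty}\le Ct^{\beta(2-\mu)-1}$. Then \eqref{duhamel}
implies
\[
\|u\|_{L^\infty}\le C+Cg_{\beta(2-\mu)}*\|u\|_{L^\infty},
\]
and $u$ is again bounded. In both cases this contradicts Proposition
\ref{prop-local}.
\end{proof}

\section{Proofs in the singular range}\label{sec-sing}

This section proves Theorem \ref{thm-blow}. We shift time so that the data are
given at $t=-50$ and the singularity is at the origin. Put
\[
a=\frac2{p-1}\in(0,\tfrac12),\qquad z=(t,x),\qquad
\mathbb H=\{t\le0\}\setminus\{0\},\qquad\Box=\partial_t^2-\Delta .
\]
All functions are radial. A radial function of class $C^{2n}$ is a $C^n$ function
of $(t,\rho)$, with control of the norms. The symbol $d$ denotes the differential
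in the variables $(t,\rho)$.

\subsection{Auxiliary components}

Let $\Xi\in C_c^\infty((-7,7);\R^2)$ equal $(y^2/4,y^3/2)$ for $|y|\le6$. Multiply
the free wave $(\Xi(t+r)-\Xi(t-r))/r$ by a smooth function of $t$ that equals $1$
for $t\ge-10$ and $0$ for $t\le-11$. On $\{t\le0\}$, the product $w$ satisfies
\begin{equation}\label{w}
\begin{gathered}
w=(t,\rho+3t^2)\ \text{ for }|z|\le4,\qquad w=0\ \text{ for }|z|\ge32,\\
\operatorname{supp}\Box w\subset\{t\le-10,\ r\ge3\}.
\end{gathered}
\end{equation}
Let $N\ge10$ be an integer, to be chosen in Section \ref{sec-fix} in terms of $p$
alone. Define $W=(W_j)_{j\in\Z/N\Z}:\mathbb H\to\R^{2N}$ by
\[
W_j(z)=\sum_{i\equiv j\ (\mathrm{mod}\,N)}2^{ia}w(2^iz).
\]
The series converges because $a>0$. At scale $2^{-k}$ the pair $W_k$ is a free
wave with independent differentials. We shall use it to absorb errors at that
scale.

\subsection{A singular wave with a convex potential}

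\begin{proposition}\label{prop-wave}
There are $m$ and $\eta,c_0>0$, a positive function
$F_\infty\in C^\infty(\R^m\setminus\{0\})$, and a smooth map
$U:\mathbb H\to\R^m$ with the following properties.
\begin{enumerate}
\item $F_\infty$ is homogeneous of degree $p+1$, and
$\nabla^2F_\infty(y)\ge c|y|^{p-1}I$.
\item $\Box U+\nabla F_\infty(U)=0$, $\ U(2^{-N}z)=2^{Na}U(z)$, and
$|U|=c_0|z|^{-a}$.
\item The first $2N$ components of $U$ are $\sqrt\eta\,W$.
\item $U$ is an embedding as a function of $(t,\rho)$.
\end{enumerate}
\end{proposition}

We use the perturbation theorem of Nash \cite{Na} in G\"unther's form
\cite{Gu,HH}. Let $\iota:\mathbb T^2\to\R^n$ be a free embedding, which means
that its first and second derivatives are pointwise linearly independent. An
example is $(e^{i\theta_1},e^{i\theta_2},e^{i(\theta_1+\theta_2)})$. Then every
smooth symmetric $2$-tensor $\mathfrak e$ that is small in $C^{2,1/2}$ equals
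$|d\iota'|^2-|d\iota|^2$ for a smooth $\iota'$ with
$\|\iota'-\iota\|_{C^{2,1/2}}\le C\|\mathfrak e\|_{C^{2,1/2}}$. Here
$|d\iota|^2=d\iota\cdot d\iota$ is the induced metric.

\begin{proof}
\textbf{Step 1}. \emph{The stress tensor.} Let
$\partial_\pm=\partial_t\pm\partial_r$. For a radial map $U$ put $f=-\Box U$ and
\[
A=\tfrac12r^2|\partial_+U|^2,\qquad B=\tfrac12r^2|\partial_-U|^2,\qquad
S=\partial_+U\cdot\partial_-U .
\]
These are equivalent to the metric $\mathfrak h=|dU|^2$, through
\[
\mathfrak h_{tt}=\frac{A+B+r^2S}{2r^2},\qquad\mathfrak h_{tr}=\frac{A-B}{2r^2},\qquad
\mathfrak h_{rr}=\frac{A+B-r^2S}{2r^2}.
\]
Since $\Box=\partial_+\partial_--r^{-1}(\partial_+-\partial_-)$, we have
\[
r^2f\cdot\partial_+U=-\partial_-A-rS,\quad r^2f\cdot\partial_-U=-\partial_+B+rS,\quad
f\cdot U=S-\tfrac12\Box|U|^2 .
\]
Suppose that $|U|^2=\mu|z|^{-2a}$. For a function $V$, the identities
\begin{equation}\label{jet}
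f\cdot dU=dV,\qquad f\cdot U=(p+1)V
\end{equation}
are then equivalent to
\begin{equation}\label{stress}
\begin{gathered}
\partial_-A=-rS-r^2\partial_+V,\qquad\partial_+B=rS-r^2\partial_-V,\\
S=(p+1)V+\tfrac\mu2\Box|z|^{-2a}.
\end{gathered}
\end{equation}
We claim that, for small $\mu\ge0$, this linear system has a solution on
$\mathbb H$ that is affine in $\mu$ and has the following properties. The
functions $A,B,r^2V$ are homogeneous of degree $-2a$. The functions $V,S$ are
smooth and positive. The metric $\mathfrak h$ is smooth and positive definite in
$(t,\rho)$.

Near the axis $r=0$, take $V=|t|^{-2a-2}(1-Lr^2/t^2)$ and solve \eqref{stress}
with $A=B=0$ on the axis. Then $B(t,r)=A(t,-r)$ and $A=\frac12r^2S+O(r^3)$. So
$\mathfrak h_{tt}$, $\mathfrak h_{tr}/r$ and $\mathfrak h_{rr}/r^2$ are smooth and
even in $r$, and $\mathfrak h$ is smooth in $(t,\rho)$.

Let $\mu=0$. On the axis, $\mathfrak h_{tt}=(p+1)V>0$. The part of $A$
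proportional to $L$ is $-\frac{p+3}4Lr^4|t|^{-2a-4}+O(r^5)$. On the axis, the
part of the solution proportional to $L$ therefore adds nothing to
$\mathfrak h_{tt}$ and $\mathfrak h_{tr}/r$, and adds
$\frac{p-1}4L|t|^{-2a-4}$ to $\mathfrak h_{rr}/r^2$. We fix $L$ so large that
$\mathfrak h$ is positive definite near the axis.

To continue the solution, write $A$, $B$ and $\Phi=r^2V$ as $(r-t)^{-2a}$ times
functions of $\tau=(t+r)/(r-t)\in[-1,1]$, denoted by the same letters. For
$\mu=0$, the system \eqref{stress} becomes
\[
2aA+\tau A'=J,\qquad\Phi'=-\frac{(p-1)\Phi}{1+\tau}-J,\qquad
B'=(p-1-2a)\Phi+\tau J,
\]
where $J$ is at our disposal. For $\tau>-1$ we need
\begin{equation}\label{pos}
\Phi>0,\qquad A>0,\qquad4AB>(p+1)^2\Phi^2 .
\end{equation}
This holds near $\tau=-1$. Cut $J$ off to zero over a very short interval ending
at some $\tau_1\in(-1,0)$, so that \eqref{pos} persists up to $\tau_1$. If $J=0$
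for $\tau\ge\tau_1$, then $\Phi$ is positive and decreasing and $B$ is increasing
on $[\tau_1,1]$, while $A=A_1|\tau|^{-2a}$ for $\tau<0$, with $A_1>0$.

Choose $0\le j\in C_c^\infty(-1,1)$ with $j(0)>0$ and
\[
\int_{-1}^0j\,|\tau|^{2a-1}d\tau=A_1,\qquad\int_0^1j\,\tau^{2a-1}d\tau\ge A(\tau_1).
\]
For $\tau\ge\tau_1$ take $J=\sigma^{-2a}j(\tau/\sigma)$, with $\sigma>0$ small.
Then $A(\tau)=\int_0^1J(s\tau)s^{2a-1}ds$ is a smooth continuation of $A$, and
$A\ge A(\tau_1)$ on $[\tau_1,1]$. Since $p>5$, we have
$\|J\|_{L^1(\tau_1,1)}=O(\sigma^{1-2a})\to0$. So $\Phi$ and $B$ are uniformly
close to their values for $J=0$, and \eqref{pos} holds on $(-1,1]$.

For $\mu>0$, the equations for $A$ and $B$ acquire smooth terms, say
$\mu J_1(\tau)$ in the first. The solution with $A(-1)=0$ continues smoothly
through $\tau=0$ exactly when $\int_{-1}^0(J+\mu J_1)|\tau|^{2a-1}d\tau=0$. We
arrange this by multiplying $j$ by $1+c\mu$. Positivity persists for small $\mu$
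by compactness. This proves the claim.

\textbf{Step 2}. \emph{The field.} The quotient of $\mathbb H$ by rotations and by
the dilation $2^N$ is the cylinder $\M=\mathbb T\times[-1,0]\subset\mathbb T^2$.
Its coordinates
\[
\theta=\Big(\frac{2\pi\log|z|}{N\log2},\ \frac t{|z|}\Big)
\]
are smooth coordinates in $(t,\rho)$, up to the axis. We seek $U=|z|^{-a}Z$ with
$Z$ defined on $\M$. The requirements $|U|^2=\mu|z|^{-2a}$ and
$|dU|^2=\mathfrak h$ read
\begin{equation}\label{Z}
|Z|^2=\mu,\qquad|dZ|^2=\mathfrak h^\flat:=|z|^{2a}\mathfrak h-\mu a^2(d\log|z|)^2 .
\end{equation}
We have $\Box U=|z|^{-a-2}\mathcal LZ$, where $\mathcal L$ is a smooth operator on
$\M$ with principal part $Q^{ij}\partial_i\partial_j$. Here
$Q(\xi)=|z|^2(\xi_t^2-4\rho\xi_\rho^2)$. The $Q$-trace of $|z|^{2a}\mathfrak h$ is
$|z|^{2a+2}S>0$.

Fix a free embedding $\iota:\mathbb T^2\to\R^n$ and put
\[
\tilde W=|z|^aW,\qquad K=n+1+\max|\tilde W|^2,\qquad
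\nu=(K-n-|\tilde W|^2)^{1/2},\qquad\mu=K\eta .
\]
For small $\eta$, the tensor
$\mathfrak g=\mathfrak h^\flat-\eta(|d\tilde W|^2+|d\iota|^2+|d\nu|^2)$ is
positive definite and has positive $Q$-trace. Let $|\xi|$ and $\xi^\perp$ denote
the length and the rotation by $\pi/2$ of covectors, with respect to
$\mathfrak g$. Then $Q(\xi)+Q(\xi^\perp)>0$ for $\xi\neq0$. Take an even
$\chi_0\in C_c^\infty(-\frac12,\frac12)$ with $\chi_0(0)=1$, and put
\[
\Omega(\theta,\xi)=c(\theta)\,\chi_0(|\xi|-2)\,
\chi_0\Big(\frac{Q(\xi)-Q(\xi^\perp)}{Q(\xi)+Q(\xi^\perp)}\Big).
\]
Then $Q>0$ on the support of $\Omega$. Also $\Omega(\theta,\cdot)$ is nonzero and
invariant under $\xi\mapsto\xi^\perp$. We can therefore choose the smooth factor
$c(\theta)>0$ so that $\int\Omega^2\,\xi\otimes\xi\,d\xi=\mathfrak g$.

For large $\lambda$ define, identifying $\mathbb C$ with $\R^2$,
\[
Z^{\rm hi}=\big(\lambda^{-2}\Omega(\theta,k/\lambda)e^{ik\cdot\theta}\big)_{k\in\Z^2},
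\qquad\nu_\lambda=(\nu^2-|Z^{\rm hi}|^2/\eta)^{1/2}.
\]
Only $O(\lambda^2)$ components are nonzero, and we discard the others. By
convergence of Riemann sums, $|Z^{\rm hi}|^2\to0$ and
$|dZ^{\rm hi}|^2\to\mathfrak g$ in $C^\infty(\M)$. Extend the errors to
$\mathbb T^2$ and apply the perturbation theorem. This gives smooth maps
$\iota_\lambda\to\iota$ in $C^2$ such that
\[
Z=(Z^{\rm lo},Z^{\rm hi}),\qquad
Z^{\rm lo}=\sqrt\eta\,(\tilde W,e^{i\iota_\lambda},\nu_\lambda),
\]
satisfies \eqref{Z} exactly. The exponential is taken componentwise. Thus
\eqref{jet} holds. For $\lambda\ge\lambda(\eta)$ we have
$\|Z^{\rm lo}\|_{C^2}\le C\sqrt\eta$, with $C$ independent of $\eta$.

\textbf{Step 3}. \emph{A two-point inequality.} Put $\hat V=|z|^{2a+2}V$,
$\hat f=-\mathcal LZ$, and
\[
\mathcal K(\theta,\theta')=(p+1)\hat V(\theta)^{\frac p{p+1}}
\hat V(\theta')^{\frac1{p+1}}-\hat f(\theta)\cdot Z(\theta').
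\]
By \eqref{jet} and $a(p+1)=2a+2$, both $\mathcal K$ and
$\partial_{\theta'}\mathcal K$ vanish on the diagonal. Let $\omega$ be a shortest
representative of $\theta'-\theta$. We claim that
\begin{equation}\label{two}
\mathcal K(\theta,\theta')\ge c|\omega|^2
\end{equation}
if $\eta$ is small and then $\lambda$ is large.

The contribution of $Z^{\rm lo}$ to $\hat f(\theta)\cdot Z(\theta')$ is $O(\eta)$,
together with two derivatives in $\theta'$. That of $Z^{\rm hi}$ is
\[
\lambda^{-2}\sum_kQ_\theta(k/\lambda)\,\Omega(\theta,k/\lambda)\,
\Omega(\theta',k/\lambda)\cos(k\cdot\omega)+O(\lambda^{-1}),
\]
and two derivatives in $\theta'$ turn the error into $O(\lambda)$. There are three
ranges.

If $\lambda|\omega|\ge R$, summation by parts bounds the sum by $C_\eta/R$. So
\[
\mathcal K\ge(p+1)\min\hat V-C\eta-C_\eta/R-o(1).
\]
We fix $\eta$, and then $R$, to make this positive for large $\lambda$.

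If $\lambda|\omega|\le\delta$ with $\delta$ small, then
\[
\partial_{\theta'}^2\mathcal K=\lambda^2\Big(\int Q\,\Omega^2
\cos(\lambda\xi\cdot\omega)\,\xi\otimes\xi\,d\xi+o(1)\Big)\ge c\lambda^2I,
\]
and \eqref{two} follows from Taylor's formula.

If $\delta\le\lambda|\omega|\le R$, we subtract $\mathcal K(\theta,\theta)=0$ and
find
\[
\mathcal K=\int Q\,\Omega^2\,(1-\cos(\lambda\xi\cdot\omega))\,d\xi+o(1)\ge c>0 .
\]
This proves \eqref{two}. We now fix $\lambda$, and with it $m$.

\textbf{Step 4}. \emph{The potential.} This step is a case of Ghomi's extension
theorem \cite{Gh}; we give a direct argument. Put
\[
X=Z/\hat V^{1/(p+1)},\qquad Y=\hat f/\big((p+1)\hat V^{p/(p+1)}\big).
\]
Then
\[
Y\cdot X=1,\qquad Y\cdot dX=0,\qquad Y(\theta)\cdot X(\theta')\le1-c|\omega|^2 .
\]
Hence $X$ is an embedding, and $X,\partial_1X,\partial_2X$ are linearly
independent. We can therefore extend $X$ and $Y$ smoothly to a slightly larger
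compact cylinder $\M'$, keeping the two identities. By Taylor's formula and
compactness, the inequality persists with a smaller $c$. For small $\delta>0$ let
\[
\mathcal F(y)=\max_{\theta\in\M'}\big[Y(\theta)\cdot y+\delta|y-X(\theta)|^2\big].
\]
This function is uniformly convex, and $\mathcal F(0)<1$. At $y=X(\theta_0)$ with
$\theta_0\in\M$, the maximum is attained only at $\theta_0$, and it is
nondegenerate. So $\mathcal F$ is smooth near $X(\M)$, with $\mathcal F(X)=1$ and
$\nabla\mathcal F(X)=Y$.

Using a cutoff, replace $\mathcal F$ away from $X(\M)$ by a fine mollification.
This preserves all these properties and makes $\mathcal F$ smooth. The set
$\{\mathcal F\le1\}$ is then a smooth convex body of positive curvature, with $0$
in its interior. Its gauge $\mathcal N$ satisfies $\mathcal N(X)=1$ and
$\nabla\mathcal N(X)=Y$. The function $F_\infty=\mathcal N^{p+1}$ satisfies (1),
and $\nabla F_\infty(U)=f$. Finally, (4) holds because $U/\mathcal N(U)=X$ is an
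embedding of $\M$ and $|U|=\sqrt\mu\,|z|^{-a}$.
\end{proof}

\subsection{An approximate solution}

Let $F_0=\Theta\circ F_\infty$, where $\Theta$ is smooth and convex, $\Theta=0$ on
$[0,\delta_0]$, $\Theta'=1$ on $[2\delta_0,\infty)$, and $\Theta''\le C/\delta_0$.
Then $F_0$ is smooth and convex, and $|\nabla^2F_0|\le C|y|^{p-1}$ uniformly in
$\delta_0$.

As data at $t=-50$ we take $(U,\partial_tU)$, smoothly cut off between $|x|=R$
and $|x|=2R$. We choose $\delta_0$ so that $\nabla F_0(U)=\nabla F_\infty(U)$ for
$|z|\le2R$. Let $u^w$ solve $\Box u^w+\nabla F_0(u^w)=0$ with these data. By
finite speed of propagation, $u^w=U$ for $|x|\le R-50$. On unit balls in
$|x|\ge R/2$ the data are $O(R^{-a})$ in $H^2\times H^1$. For large $R$, the local
theory for small data therefore shows that $u^w$ exists up to $t=0$ in the
exterior region, and is $O(R^{-a})$ there. We fix $R$ so that $u^w$ is smooth on
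$\{-50\le t\le0\}\setminus\{0\}$ and $|u^w|\le c_05^{-a}$ for $|z|\ge5$.

From now on $\eps=2-\alpha$ is small, and constants do not depend on it. The
natural dilations for $P$ are $\delta_k(t,x)=(2^{k/\beta}t,2^kx)$. Define
$\varrho>0$ and $\Psi$ by
\[
t^2\varrho^{-2/\beta}+|x|^2\varrho^{-2}=1,\qquad\Psi(t,x)=(t\varrho^{1-1/\beta},x).
\]
Then $\Psi$ is a diffeomorphism of $\mathbb H$ with $|\Psi|=\varrho$ and
$\Psi\circ\delta_k=2^k\Psi$. On compact sets, $\Psi=\mathrm{id}+O(\eps)$ with all
derivatives. We write
\[
y_{[k]}=2^{-k\ell}\,y\circ\delta_{-k},
\]
where $\ell=a$ for solutions, $\ell=a+2$ for forces, and $\ell=2a+2$ for
potentials. This rescaling commutes with $P$ and $\G$. Take
$0\le\zeta\in C_c^\infty(\frac12,2)$ with $\sum_{k\in\Z}\zeta(2^k\cdot)=1$, and
put
\[
\zeta_k=\zeta(2^k\varrho),\qquad\chi=\sum_{k\ge0}\zeta_k .
\]
Thus $\chi=1$ for $\varrho\le1$ and $\chi=0$ for $\varrho\ge2$.

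\begin{lemma}\label{lem-app}
There is a function $u^0$ with the same initial data as $u^w$ and the following
properties.
\begin{enumerate}
\item $u^0=U\circ\Psi$ for $|z|\le10$.
\item On $\{\varrho\ge\frac12\}$, $u^0-u^w=O(\eps^{3/4})$ in $L^\infty$, and for
$t\ge-45$ also in $H^{12}$.
\item The error $E=Pu^0+\nabla F_0(u^0)$ vanishes for $t\le-40$, and
\[
\|(1-\chi)E\|_{8,0}+\sup_{k\ge0}\|(\zeta_kE)_{[k]}\|_{8,0}\le C\eps^{3/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a $C^1$ function $\varphi$ on a half-line starting at $0$,
\begin{equation}\label{eps1}
g_\eps*\varphi-\varphi=(g_{1+\eps}-1)\varphi(0)+(g_{1+\eps}-1)*\varphi',\qquad
\|g_{1+\eps}-1\|_{L^1(0,50)}\le C\eps .
\end{equation}
Also $g_\eps$ and each of its derivatives are $O(\eps)$ on $[1,\infty)$. Splitting
$\varphi$ with a cutoff, we obtain, at distance at least $2$ from the initial
time,
\begin{equation}\label{eps2}
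|\partial_t^n(g_\eps*\varphi-\varphi)(t)|\le
C\eps\big(\|\varphi\|_{C^{n+1}[t-2,t]}+\|\varphi\|_{L^1(-\infty,t)}\big).
\end{equation}

Let $u^e$ solve $Pu^e+\nabla F_0(u^e)=0$ with the given data. Then
\[
u^e-u^w=\G\big[(\partial_t^2-\mathbb D_t^\alpha)u^w+\nabla F_0(u^w)-\nabla F_0(u^e)\big].
\]
Fix $n$ large. By \eqref{eps1} and Gronwall's inequality, $u^e$ exists on
$[-50,-30]$ and $u^e-u^w=O(\eps)$ in $C([-50,-30];H^n)$.

Put $\tau=t+50$ and $f^e=\Delta u^e-\nabla F_0(u^e)$. Then
\[
\tau\partial_\tau u^e=\tau u_1+\tau^\alpha\int_0^1g_{\alpha-1}(1-s)f^e(\tau s)\,ds .
\]
By induction, $(\tau\partial_\tau)^ju^e$ is bounded in $H^{n-2j}$, uniformly in
$\eps$. Interpolation now gives $u^e-u^w=O(\eps^{3/4})$ in
$H^{12}((-49,-30)\times\R^3)$. Moreover, $\partial_t^2u^e$ is bounded in
$L^1((-50,-30);H^{n-4})$, because $\partial_tu^e=u_1+g_{\alpha-1}*f^e$.

Using fixed cutoffs, we glue $u^e$ on $\{t\le-40\}$, $u^w$ on
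$\{t\ge-30,\ |z|\ge20\}$, and $U\circ\Psi$ on $\{|z|\le10\}$. This defines $u^0$,
and (1) and (2) hold. By causality, $E=0$ for $t\le-40$. For $t\ge-40$ write
\[
E=(g_\eps*\partial_t^2u^0-\partial_t^2u^0)+(\Box u^0+\nabla F_0(u^0)).
\]
On $\{\varrho\ge1\}$, the first term is $O(\eps)$ by \eqref{eps2}, and the second
is $O(\eps^{3/4})$ by (2).

The same decomposition applies to $u^0_{[k]}$ on $\{\frac12\le\varrho\le2\}$.
There the second term is $O(\eps)$, since $\Psi=\mathrm{id}+O(\eps)$ and $U$ is
discretely self-similar. In \eqref{eps2}, the $L^1$ norms are bounded uniformly in
$k$. Indeed, $\partial_t^2(U\circ\Psi)_{[k]}$ and its spatial derivatives are
$O(|t|^{-2-a\beta})$ in the far past. The contribution of the region where
$u^0\ne U\circ\Psi$ only decreases under rescaling.
\end{proof}

\subsection{Correcting the error}\label{sec-fix}

Let $\Pi_k\subset\R^m$ be the coordinate plane carrying $\sqrt\eta\,W_k$. We look
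for a force $\phi$ vanishing for $t\le-40$, and for $\Pi_k$-valued forces
$\gamma_k$, $k\ge0$, supported in $\operatorname{supp}\zeta_k$. Put
\[
\gamma=\sum_k\gamma_k,\qquad\psi=-\G(E+\phi+\gamma),\qquad u=u^0+\psi,\qquad
f^0=\nabla F_0(u^0).
\]
We impose the equations
\begin{align}
\phi&=(1-\chi)\big(\nabla F_0(u)-f^0\big),\label{fp1}\\
\gamma_k\cdot du^0&=-\zeta_kf^0\cdot d\psi-\gamma_k\cdot d\psi
-1_{\{k=0\}}\big(F_0(u)-F_0(u^0)\big)d\chi .\label{fp2}
\end{align}
To see their purpose, put
\[
\mathcal A=\chi\big(F_0(u^0)-F_0(u)\big),\qquad
\mathcal B=\gamma+\chi\big(f^0-\nabla F_0(u)\big).
\]
Then \eqref{fp1} and the sum of \eqref{fp2} over $k$ give
\begin{equation}\label{AB}
Pu+\nabla F_0(u)+\mathcal B=0,\qquad d\mathcal A=\mathcal B\cdot du .
\end{equation}
The second identity will allow us to write $\mathcal B$ as a gradient.

Let $\tilde\zeta$ be a function of $\varrho$ that equals $1$ on $[\frac12,2]$ and
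is supported in $[\frac14,4]$. Define
\[
\langle y\rangle_{n,k}=\sup_{T\le0}e^{-\Lambda T}
\|\tilde\zeta y_{[k]}\|_{n,2^{k/\beta}T},\qquad
[\gamma]=\sup_{k\ge0}\langle\gamma_k\rangle_{7,k},\qquad[\phi]=\tn\phi_8 .
\]
We define $\langle dy\rangle_{n,k}$ in the same way, with $d(\tilde\zeta y_{[k]})$
in place of $\tilde\zeta y_{[k]}$. For $n\ge3$ the usual product estimates hold in
these norms, uniformly in $\Lambda$ and $k$.

\begin{lemma}\label{lem-fix}
If $N$ and then $\Lambda$ are large and $\eps$ is small, then
\eqref{fp1}--\eqref{fp2} has a solution with
\[
[\gamma]+[\phi]+\sup_{k\ge0}\langle\psi\rangle_{8,k}
+\|\psi\|_{H^8(\varrho>1)}\le C\eps^{5/8}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}. \emph{Interaction between scales.} Let $f_j$ be a force supported
in $\operatorname{supp}\zeta_j$. For $n\in\{7,8\}$ we claim that
\begin{equation}\label{int}
\begin{aligned}
\langle\G f_j\rangle_{n+1,k}&\le C2^{-a|j-k|}\langle f_j\rangle_{n,j},\\
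\langle d\G f_j\rangle_{7,k}&\le C\eps^{-1/2}2^{-a|j-k|}\langle f_j\rangle_{7,j},
\end{aligned}
\end{equation}
with $C$ independent of $N$ and $\Lambda$. We use the formula
\[
(\G f_j)_{[k]}=2^{(j-k)a}\,\big(\G(f_j)_{[j]}\big)\circ\delta_{j-k}.
\]

For $j\le k+5$, the map $y\mapsto\tilde\zeta\,(y\circ\delta_{j-k})$ is uniformly
bounded on $H^n$ for $n\ge5$. Indeed, derivatives of order at most two are
controlled by the Sobolev embedding, and higher derivatives by scaling, since
$3>(3+1/\beta)/2$. So \eqref{int} follows from Lemma \ref{lem-lin}(1) and (3).

For $j>k+5$, note that $\G(f_j)_{[j]}$ vanishes for $t\le-3$. Hence only points
with $|x|\ge\frac18$ in the support of $\tilde\zeta$ matter. There
$\partial_\rho$ costs only one derivative, and the weight in Lemma
\ref{lem-lin}(1) supplies any power of $2^{k-j}$. This proves \eqref{int}.

The first argument also gives $\langle\G\phi\rangle_{9,k}\le C[\phi]$. Lemma
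\ref{lem-lin}(3) controls $d$ in $H^7$ by the $H^9$ norm. With Lemma
\ref{lem-app}, we conclude that
\begin{equation}\label{dpsi}
\langle d\G(E+\phi)\rangle_{7,k}\le C[\phi]+C_{N,\Lambda}\eps^{3/4},\qquad
\langle d\G\gamma\rangle_{7,k}\le C\eps^{-1/2}[\gamma].
\end{equation}

Let $\chi_{\rm out}$ equal $1$ for $\varrho\ge1$ and $0$ for $\varrho\le\frac12$.
The second argument gives $\tn{\chi_{\rm out}\G\gamma_j}_8\le C2^{-j}[\gamma]$. By
Lemma \ref{lem-lin}(2), this norm is also at most $C_j\Lambda^{-1/2}[\gamma]$.
Hence
\begin{equation}\label{out}
\tn{\chi_{\rm out}\G(\phi+\gamma)}_8\le o_\Lambda(1)\big([\gamma]+[\phi]\big),
\end{equation}
where $o_\Lambda(1)\to0$ as $\Lambda\to\infty$, uniformly in $\eps$. Similarly,
$\tn{\chi_{\rm out}\G E}_8\le C_{N,\Lambda}\eps^{3/4}$.

\textbf{Step 2}. \emph{The auxiliary components.} Work in the variables of scale
$k$, on the support of $\zeta_k$. By \eqref{w}, the $\Pi_k$-component of $u^0$ is
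\[
\sqrt\eta\,\big[(t,\rho+3t^2)\circ\Psi+O(2^{-aN})\big],
\]
with all derivatives. For large $N$ and small $\eps$, its Jacobian in $(t,\rho)$
is invertible. The inverse is bounded in $C^7$ by $C\eta^{-1/2}$, with $C$
independent of $N$. So we may solve \eqref{fp2} for the $\gamma_k$ on its
left-hand side. This turns \eqref{fp1}--\eqref{fp2} into a fixed point problem
$(\gamma,\phi)=\mathcal T(\gamma,\phi)$.

The delicate term is $\zeta_kf^0\cdot d\G\gamma$. The function $\G\gamma_j$ takes
values in $\Pi_j$, and the $\Pi_j$-component of $f^0$ is
\[
-\sqrt\eta\sum_{i\equiv j\ (\mathrm{mod}\,N)}2^{i(a+2)}(\Box w)(2^i\Psi).
\]
By \eqref{w}, only the terms with $3\le i-k\le6$ meet
$\operatorname{supp}\zeta_k$. They are supported away from the axis, where
$\partial_\rho$ costs only one derivative.

In the variables of scale $i$, the $i$-th term is supported in $\{t\le-9\}$, while
$\G\gamma_i$ vanishes for $t\le-3$. So $j=i$ does not contribute. All other $j$
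satisfy $|j-k|\ge N-6$. By the first estimate in \eqref{int}, the $dt$ and $d\rho$
coefficients of $\zeta_kf^0\cdot d\G\gamma$ have norm at most
$C\sqrt\eta\,2^{-aN}[\gamma]$ at scale $k$. After inversion of the Jacobian, this
term contributes at most
\[
C_0\,2^{-aN}[\gamma],
\]
where $C_0$ depends only on $p$. We fix $N$ so large that $C_02^{-aN}\le\frac18$.
This also fixes $U$, $F_0$, $m$ and the data.

\textbf{Step 3}. \emph{Contraction.} Consider pairs with
$[\gamma],[\phi]\le\eps^{5/8}$. By \eqref{dpsi}, the bilinear term
$\gamma_k\cdot d\psi$ has Lipschitz constant $O(\eps^{1/8})$. Equation
\eqref{fp1} and the last term of \eqref{fp2} involve only $\chi_{\rm out}\psi$, so
\eqref{out} applies to them. Writing $\mathcal T=(\mathcal T_1,\mathcal T_2)$ and
denoting differences by $\triangle$, we obtain
\begin{align*}
[\triangle\mathcal T_1]&\le\big(\tfrac18+C\eps^{1/8}+o_\Lambda(1)\big)[\triangle\gamma]
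+C_1[\triangle\phi],\\
[\triangle\mathcal T_2]&\le o_\Lambda(1)\big([\triangle\gamma]+[\triangle\phi]\big),
\end{align*}
with $C_1\ge1$ independent of $\Lambda$. Also
$\mathcal T(0,0)=O_\Lambda(\eps^{3/4})$. Use the norm $[\gamma]+4C_1[\phi]$. Fix
$\Lambda$ large, and then take $\eps$ small. Then $\mathcal T$ is a contraction of
the ball of radius $\eps^{5/8}$ into itself. The bounds on $\psi$ follow from
Step 1.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-blow}}]
Let $u$, $\mathcal A$, $\mathcal B$ be given by Lemma \ref{lem-fix}. On
$\{\varrho\le7\}$, compose them with $\Psi^{-1}$, and regard them as functions of
the coordinates $(\log|z|,t/|z|)$, which range over a strip. In four variables,
$H^7\subset C^4$. Hence, as $\eps\to0$, the functions
\[
|z|^a(u-U),\qquad|z|^{2a+2}\mathcal A,\qquad|z|^{a+2}\mathcal B
\]
tend to $0$ uniformly, together with two derivatives in these coordinates. Extend
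$U$ to a slightly wider strip, keeping it discretely self-similar. Extend the
other functions with the same bounds, and with $\mathcal A=\mathcal B=0$ for
$|z|\ge3$.

The map $U$ is an embedding, and its quotient $\M$ is compact. So there is a small
$c>0$, independent of $\eps$, such that the set
\[
\mathcal O=\{y:\operatorname{dist}(y,U(\{|z|\le6\}))<c|y|\}
\]
lies in a tubular neighbourhood of the extended surface. This gives a smooth map
$\pi_0$ from that neighbourhood to the strip, with $\pi_0\circ U=\mathrm{id}$ and
$|\nabla^i\pi_0|\le C|y|^{-i}$ for $i=1,2$. The map $\pi_0\circ u$ is close to the
identity in $C^2$. Therefore $\pi=(\pi_0\circ u)^{-1}\circ\pi_0$ satisfies the
same bounds on $\mathcal O$, and $\pi\circ u=\mathrm{id}$.

Let $\vartheta$ be supported in $\mathcal O$, equal to $1$ near $u(\{|z|\le6\})$,
and such that $|\nabla^i\vartheta|\le C|y|^{-i}$. Define
\[
F_1(y)=\vartheta(y)\Big[\mathcal A(\pi(y))+\mathcal B(\pi(y))\cdot\big(y-u(\pi(y))\big)\Big].
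\]
Then $F_1\in C^2(\R^m)$, $F_1=0$ for $|y|\le c_04^{-a}$, and
\begin{equation}\label{F1}
|\nabla^iF_1(y)|\le o(1)\,|y|^{p+1-i}\qquad(i=0,1,2).
\end{equation}

Return to the original variables. On $\{\varrho\le6\}$, the second identity in
\eqref{AB} gives
\[
\nabla F_1(u)=\mathcal B+(d\mathcal A-\mathcal B\cdot du)\nabla\pi=\mathcal B .
\]
On $\{\varrho\ge6\}$ we have $|u|<c_04^{-a}$ for small $\eps$, so both
$\nabla F_1(u)$ and $\mathcal B$ vanish there. By \eqref{AB}, $u$ solves
\eqref{EQ} with $F=F_0+F_1$.

On the support of $F_1$, the potential $F_0$ differs from $F_\infty$ by a
constant. By Proposition \ref{prop-wave}(1) and \eqref{F1}, $F$ is convex for
small $\eps$ and satisfies the stated growth bounds. Since $q<p$, it also
satisfies (H1). Thus $F\in\mathcal C(q,p)$.

For $T<0$, only finitely many of the $\zeta_k$, $k\ge0$, meet $\{t\le T\}$. So
$u\in C([-50,T];H^2)$, and $u$ is the strong solution with the chosen data.
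Finally, $|u|\asymp\varrho^{-a}$ for $\varrho\le1$, $u$ is bounded elsewhere, and
$\min_x\varrho(t,x)=|t|^\beta$. Hence
$\|u(t)\|_{L^\infty}\asymp|t|^{-a\beta}=|t|^{-\alpha/(p-1)}$ as $t\to0^-$.
\end{proof}

\end{document}
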